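\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CM}{{\mathbb C}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\EM}{{\mathbb E}}
\newcommand{\PM}{{\mathbb P}}
\newcommand{\Ss}{{\cal S}}
\newcommand{\Nn}{{\cal N}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Ch}{{\rm Ch}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\spec}{{\rm spec}}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\pu}{|u\rangle\langle u|}
\newcommand{\eop}{\hfill $\Box$\vspace{.2cm}}

\title{The quantum Hall effect on Sierpi\'nski carpets\\ and its absence on disordered gaskets}
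\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Numerical studies have raised the question whether an infinite lattice of dimension less than two can carry a quantized Hall conductance. Here it is proved that every gapped finite-range Hamiltonian keeps its Hall conductance when it is restricted to a Sierpi\'nski carpet with large enough elementary cells, although the edge states of the holes fill the gap. With weak disorder this gives an exact plateau, and for translation invariant models without disorder it holds outside an exponentially small set of energies. The dimension of the carpet can be arbitrarily close to one. In contrast, on a finitely ramified lattice such as the Sierpi\'nski gasket, arbitrarily weak disorder excludes a non-zero Hall conductance at almost every energy.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
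\section{Introduction}

The integer quantum Hall effect occurs in dimension two, but not in dimension one. Brzezi\'nska, Cook and Neupert \cite{BCN} asked whether it occurs on fractal lattices in between, and how the answer depends on the dimension and on the ramification of the lattice; see also \cite{APS}. The numerical evidence is mixed. Nearly quantized real-space Chern numbers are found on finite generations of both the Sierpi\'nski carpet and the gasket \cite{BCN,PP}, and robust edge transport is reported in \cite{FHMF,Fis}. On the other hand, the quantization of the Hall conductivity computed in \cite{IKY} disappears with increasing depth of the carpet. Recent numerical work includes \cite{MSLR,OML}. The mathematical theory does not decide the question. It covers spectral gaps \cite{ASS}, mobility gaps \cite{BES,AG,EGS} and general metric spaces \cite{LT}, and it rests on the spatial decay of the Fermi projection. A fractal has holes of all sizes, and in the presence of such holes a uniform exponential decay forces the Hall conductance to vanish.

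\vspace{.2cm}

The present work answers the question in infinite volume by three results. First, a Chern insulator restricted to a weakly disordered Sierpi\'nski carpet has an exact Hall plateau, in a regime of dense point spectrum without a uniform localization length. This holds for a set of dimensions which is dense in $[1,2]$, and even for certain lattices of volume growth $R(\log R)^{1+\alpha}$ with any $\alpha>0$. Second, without disorder the quantization on carpets persists for most Fermi energies. Third, on a disordered finitely ramified lattice the Hall conductance vanishes at almost every energy at which it is defined. Thus the gasket, of dimension $1.58$, has no quantum Hall plateau, while carpets of smaller dimension do.

\vspace{.2cm}

Let us spell out the first result for the standard carpet. Divide $\ZM^2$ into cells of $a\times a$ sites, and remove the central ninth from each aligned square of $3^n\times 3^n$ cells, for all $n\geq 1$. The remaining set $X$ has dimension $\log 8/\log 3$. Let $H_0$ be a finite-range Hamiltonian on $\ZM^2$, for instance the Hofstadter or the Haldane model, and let $I$ be an interval strictly inside a gap with Chern number $\Ch$. Add a random potential $\lambda V$, restrict to $X$, and denote the Fermi projection by $P_E$. If $a\geq a_0$ and $e^{-ca}\leq\lambda\leq\lambda_0$, then almost surely
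\begin{equation}
\label{eq-Intro}
-2\pi i\;\Tr\big(P_E[[P_E,\Lambda_1],[P_E,\Lambda_2]]\big)
\;=\;
\Ind\big(P_EUP_E+\one-P_E\big)
\;=\;\Ch
\qquad\mbox{for all }E\in I\;.
\end{equation}
Here $\Lambda_j$ is the indicator function of $\{x_j\geq 0\}$ and $U$ is the phase of a flux quantum inserted near the origin. The first expression is Kubo's formula in units of $e^2/h$, and the second is the charge transported in Laughlin's argument. The general statement is Theorem~\ref{theo-Plateau} in Section~\ref{sec-Plateau}. The other two results are Theorem~\ref{theo-Clean} in Section~\ref{sec-Clean} and Theorem~\ref{theo-NoGo} in Section~\ref{sec-NoGo}.

\vspace{.2cm}

The proof of \eqref{eq-Intro} measures decay in a distance for which the boundary of each hole is a single point, so that the gap is only needed in the walls between the holes. This is combined with fractional moments \cite{AM,Aiz} and with a self-avoiding walk expansion of the kind used in \cite{Hun,Tau}. The negative result continues the Fermi projection analytically in the potential at the bottlenecks of the lattice until they become high barriers. The existence results require large cells. In particular, they do not cover the one-orbital Hofstadter model with $a=1$, and no statement is made about the conductivity per unit area studied in \cite{IKY}.

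%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Hall conductance of a projection}
\label{sec-Hall}

Throughout, $|x|$ and $\dist$ refer to the maximum norm, $\jb{x}=1+|x|$, and $\chi_Y$ is multiplication by the indicator function of $Y$. Let $H_0$ be a bounded selfadjoint operator on $\ell^2(\ZM^2,\CM^L)$ of range $r\geq 1$, meaning that the $L\times L$ matrices $H_0(x,y)$ vanish for $|x-y|>r$. The norm of such a matrix is also written $|\cdot|$. The standard basis vectors $|u\rangle$ are called orbitals. The random potential is $V=\sum_u v_u\pu$, with independent $v_u$ having a common density
\begin{equation}
\label{eq-Density}
\varrho(v)\;\leq\;\frac{C_\varrho}{1+v^2}\;.
\end{equation}
This includes the uniform, Gaussian and Cauchy distributions. For $X\subset\ZM^2$ and $\lambda\geq 0$, let $H_X$ be the Dirichlet restriction of $H_0+\lambda V$ to $\ell^2(X,\CM^L)$, and set $P_E=\chi(H_X\leq E)$. The Combes--Thomas estimate, spectral averaging and the RAGE theorem are used in their standard forms \cite{AW}. If $H$ is selfadjoint, $G(z)=(H-z)^{-1}$ and $E$ is not an eigenvalue, then
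\begin{equation}
\label{eq-Sign}
\chi(H\leq E)\;=\;\frac12-\frac{1}{2\pi}\int_0^\infty\big(G(E+i\eta)+G(E-i\eta)\big)\,d\eta
\end{equation}
as a strongly convergent improper integral. At such an $E$, strong resolvent convergence to $H$ implies strong convergence of the Fermi projections.

\begin{definition}
For a projection $P$ on $\ell^2(X,\CM^L)$ set $K(P)=[P,\Lambda_1][P,\Lambda_2]$. If $K(P)$ is trace class, then the Hall conductance of $P$ is defined, and given by
$$
\sigma(P)\;=\;-2\pi i\;\Tr\big(P(K(P)-K(P)^*)\big)\;.
$$
\end{definition}

Let us set $S_j=2\Lambda_j-\one$, $S=S_1+iS_2$ and $F(P)=PSP+\one-P$. Quantization follows from a theorem of Helton--Howe and Carey--Pincus \cite{HH,CP}: if $\Pi$ is bounded and $[\Pi^*,\Pi]$ is trace class, then $\pi\,\Tr[\Pi^*,\Pi]=\int_\CM g$ for an integrable function $g$ which equals $-\Ind(\Pi-\zeta)$ at almost every $\zeta$ outside the essential spectrum. The use of this theorem for the Hall conductance is known, see \cite{TX} and also \cite{LT}.

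\begin{proposition}
\label{prop-Index}
\begin{itemize}
\item[{\rm (i)}] Let $P,\Lambda_1,\Lambda_2$ be projections in any unital $C^*$-algebra, with $[\Lambda_1,\Lambda_2]=0$ and $K(P)=0$. Then $F(P)$ is invertible.
\item[{\rm (ii)}] If $\sigma(P)$ is defined, then $F(P)$ is Fredholm and $\sigma(P)=\Ind\,F(P)$. In particular, $\sigma(P)=\sigma(P')$ if both are defined and $P-P'$ is compact.
\end{itemize}
\end{proposition}

\noindent {\bf Proof.} With $\Pi_j=P\Lambda_jP$ and $K=K(P)$, one has $\Pi_j-\Pi_j^2=-P[P,\Lambda_j]^2$ and
\begin{equation}
\label{eq-Pi}
[\Pi_1,\Pi_2]\,=\,P(K-K^*)\;,
\qquad
(\Pi_1-\Pi_1^2)(\Pi_2-\Pi_2^2)\,=\,P[P,\Lambda_1]K[P,\Lambda_2]\;.
\end{equation}
If $K=0$, then $\Pi=\Pi_1+i\Pi_2$ is a normal element of the corner cut out by $P$, with spectrum in the boundary of the square $[0,1]^2$. Hence $PSP=2\Pi-(1+i)P$ is invertible in this corner, which is (i). In (ii), the same argument in the Calkin algebra places the essential spectrum of $\Pi$ in the boundary of the square. The index of $\Pi-\zeta$ is $0$ outside and $\Ind\,F(P)$ inside the square. As $[\Pi^*,\Pi]=2i[\Pi_1,\Pi_2]$, the quoted theorem gives the claim.
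\eop

The values of $(\Lambda_1,\Lambda_2)$ divide $\ZM^2$ into four quadrants. Let us write $x\nsim y$ if $x$ and $y$ lie in different quadrants. Furthermore, $U$ is multiplication by $\zeta/(\zeta\bar\zeta)^{1/2}$ where $\zeta=(x_1+\frac12)+i(x_2+\frac12)$. The next criterion imposes nothing on $P$ within a quadrant, and it does not require $[P,U]$ to be compact.

\begin{proposition}
\label{prop-Axes}
Suppose that
\begin{equation}
\label{eq-Axes}
|P(x,y)|\;\leq\;C\,\jb{y}^{1/4}\,\jb{x-y}^{-10}\qquad\mbox{for }x\nsim y\;.
\end{equation}
Then $\sigma(P)$ is defined, and $PUP+\one-P$ is Fredholm with index $\sigma(P)$.
\end{proposition}

\noindent {\bf Proof.} If $\Lambda_j(x)\neq\Lambda_j(y)$, then $|x-y|\geq|y_j|$. Therefore
\begin{equation}
\label{eq-Column}
\sum_x\big|[P,\Lambda_j](x,y)\big|\;=\;\sum_x\big|[P,\Lambda_j](y,x)\big|\;\leq\;C\,\jb{y}^{1/4}\jb{y_j}^{-8}\;.
\end{equation}
It follows that the kernel of $K(P)$ is absolutely summable, so $K(P)$ is trace class. Next, $|U(y)-S_1(y)|\leq C\jb{y_2}/\jb{y}$ and \eqref{eq-Column} show that $(U-S_1)[P,S_2]$ is Hilbert--Schmidt. Modulo compact operators, one thus finds
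$$
PU(\one-P)S_2P\;=\;-PU[P,S_2]P\;\equiv\;-PS_1[P,S_2]P\;=\;-4PK(P)\;\equiv\;0\;.
$$
Likewise $(U-iS_2)[P,S_1]$ is Hilbert--Schmidt and $PU(\one-P)S_1P\equiv 0$. Consequently $(PUP)(PS^*P)\equiv PUS^*P$. The last operator is invertible on the range of $P$ because ${\rm Re}(US^*)\geq\one$. Hence $PUP$ is Fredholm on this range and has the same index as $PSP$.
\eop

For later use, let us record that under \eqref{eq-Axes}
\begin{equation}
\label{eq-Series}
\sigma(P)\;=\;4\pi\,\im\sum_{x,y,z}\Tr_{\CM^L}\big(P(z,x)\,[P,\Lambda_1](x,y)\,[P,\Lambda_2](y,z)\big)\;.
\end{equation}
Suppose now that $P$ is random and $|P(x,y)|\leq p(x,y)\leq 1$, where
\begin{equation}
\label{eq-MeanAxes}
\EM\,p(x,y)\;\leq\;C_N\,\jb{x-y}^{-N}\qquad\mbox{for }x\nsim y\mbox{ and all }N\;.
\end{equation}
Then $\sum_{x\nsim y}p(x,y)\jb{x-y}^{120}\jb{y}^{-3}$ is almost surely finite. Since $p\leq p^{1/12}$, the kernel $p$ almost surely obeys the bound in \eqref{eq-Axes}. Moreover, by the Cauchy--Schwarz inequality the mean absolute values of the terms in \eqref{eq-Series} have a majorant which depends only on $C_{20}$ and $L$, and whose sum is at most
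\begin{equation}
\label{eq-Majorant}
C\,\sum_{y\in X}\jb{y_1}^{-8}\jb{y_2}^{-8}\;.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sparse perforations and the collapsed distance}
\label{sec-Geometry}

The rim of a finite non-empty set $Q\subset\ZM^2$ is the set $A$ of sites within distance $r$ of both $Q$ and $\ZM^2\setminus Q$. A perforation is a family of such sets $Q$, called holes, with pairwise disjoint rims, together with a level $n(A)\in\{1,2,\ldots\}$ for each rim. Holes may be nested. The perforated lattice $X$ is the complement of the union of all holes.

\vspace{.2cm}

The rims, together with the singletons not contained in a rim, form a partition of $\ZM^2$ into blocks. A path from $x$ to $y$ is a finite, possibly empty, sequence $\pi=(B_1,\ldots,B_k)$ of blocks. Its length is
$$
|\pi|\;=\;\sum_{j=0}^k\dist(B_j,B_{j+1})\;,\qquad B_0=\{x\}\,,\;\;B_{k+1}=\{y\}\;.
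$$
The collapsed distance $d(x,y)$ is the least length of a path from $x$ to $y$. It is a pseudometric which vanishes on each rim and satisfies $d(x,y)\leq|x-y|$. Finally, $\Gamma=\{x\in\ZM^2:x_1x_2=0\}$ denotes the coordinate axes.

\begin{definition}
Let $\ell,b\geq 1$ and $\alpha>0$. A perforation, and its lattice $X$, are called $(\ell,\alpha,b)$-sparse if every rim $A$ lies in one quadrant and has diameter at most $\ell\,b^{n(A)}$ in the maximum norm, and if for all $n$ and all distinct rims $A,A'$ of level at least $n$
\begin{equation}
\label{eq-Sparse}
d(A,\Gamma)\;\geq\;\ell\,n^{1+\alpha}\;,\qquad d(A,A')\;\geq\;\ell\,n^{1+\alpha}\;.
\end{equation}
\end{definition}

The main examples are the carpets $X_{m,q,a}$. Here $m,q,a$ are positive integers such that $m-q$ is even and at least $2$. The holes of level $n$ consist of the lattice points in the squares
$$
a\,m^{n-1}\big[\tfrac{m-q}{2},\tfrac{m+q}{2}\big)^2\;+\;a\,m^n w\;,\qquad w\in\ZM^2\;.
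$$
The carpet has $a^2(m^2-q^2)^n$ sites in $[0,am^n)^2$, so its dimension is $\log(m^2-q^2)/\log m$. These numbers are dense in $[1,2]$. The standard carpet has $m=3$ and $q=1$.

\begin{proposition}
\label{prop-Examples}
\begin{itemize}
\item[{\rm (i)}] For $a\geq 8r$, the carpet $X_{m,q,a}$ is $(\frac a5,1,5m)$-sparse.
\item[{\rm (ii)}] For $0<\alpha\leq 1$ and $\ell\geq 2r+1$, there is an $(\ell,\alpha,33)$-sparse lattice with at most $CR(\log R)^{1+\alpha}$ sites in $\{|x|\leq R\}$, for all $R\geq 2$.
\end{itemize}
\end{proposition}

\noindent {\bf Proof.} (i) Fix $n$. Consider, as subsets of $\RM^2$, the union of the two axes and the boundaries of the squares of level at least $n$. These sets are pairwise disjoint, because a closed square of level $j$ does not meet the grid lines of mesh $am^j$. They are unions of edges of the grid of mesh $am^{n-1}$, so their mutual distances are at least $am^{n-1}$. Each rim lies within distance $r$ of the boundary of its square. For $n=1$, this shows that the rims are disjoint and that each lies in one quadrant. The diameter of a rim of level $n$ is at most $am^n$.

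Let $Z\subset\RM$ be the union of the intervals $(aj+r,aj+a-r)$ over all $j\in\ZM$ such that each of the $n-1$ base-$m$ digits of $j$ modulo $m^{n-1}$ is $0$ or $m-1$. Set $f(t)=\int_0^t\chi_Z$ and $\Phi(x)=(f(x_1),f(x_2))$. Then $\Phi$ is $1$-Lipschitz and constant on each rim of level less than $n$. Moreover, $f$ is non-decreasing and $f(t+am^{n-1})=f(t)+(a-2r)2^{n-1}$. A path from $A$ to $A'$ or to $\Gamma$ contains a piece which leads from $A$ to $\Gamma$ or to another rim of level at least $n$, and in between visits only singletons and rims of lower level. The length of this piece is at least the increment of $\Phi$ along it, which is at least
$$
(a-2r)2^{n-1}-2r\;\geq\;a\,2^{n-2}\;\geq\;\tfrac a5\,n^2\;.
$$

(ii) Set $R_n=2^{n+3}\ell$ and $h_n=\ell n^{1+\alpha}+2r+1$. As holes of level $n$, take the set $\{x:x_1,x_2\geq h_n,\;R_n+h_n\leq|x|\leq R_{n+1}\}$ and its three mirror images. Their rims have distance at least $h_n-2r$ from $\Gamma$ and from all other rims, which gives \eqref{eq-Sparse}. Their diameter is at most $R_{n+1}+2r\leq 33^n\ell$. At most $Ch_nR_n$ sites with $R_n<|x|\leq R_{n+1}$ remain.
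\eop

Near the axes, decay in the collapsed distance implies rapid decay in the usual one.

\begin{lemma}
\label{lem-Distance}
Consider a sparse perforation and let $\epsilon,N>0$. Then $e^{-\epsilon d(w,x)}\leq C\jb{x-w}^{-N}$ for all $w\in\Gamma$ and $x\in\ZM^2$. If $x\nsim y$, then $d(x,\Gamma)+d(y,\Gamma)\leq d(x,y)$ and, for all $z$,
\begin{equation}
\label{eq-Three}
e^{-\epsilon(d(x,z)+d(z,y))}\;\leq\;C\,\jb{x-y}^{-N}\jb{z-y}^{-N}\;.
\end{equation}
\end{lemma}

\noindent {\bf Proof.} Let $t=d(w,x)$. A shortest path from $w$ to $x$ can be chosen to consist of distinct rims. There are at most $t$ of them, and by \eqref{eq-Sparse} their levels are at most $t^{1/(1+\alpha)}$. Thus $|x-w|\leq t+t\,\ell\,b^{\,t^{1/(1+\alpha)}}=e^{o(t)}$, which is the first claim. If $x\nsim y$, then one step of a shortest path from $x$ to $y$ changes the quadrant, and a lattice geodesic realizing this step meets $\Gamma$. Hence $d(x,w)+d(w,y)=d(x,y)$ for some $w\in\Gamma$. The collapsed distances from $w$ to $x$, $y$ and $z$ are at most $2(d(x,z)+d(z,y))$, so the first claim implies \eqref{eq-Three}.
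\eop

Let us call a path admissible if, for every $n$, consecutive terms of its subsequence of rims of level at least $n$ are distinct. Paths without repeated blocks are admissible. The following estimate shows that large weights of large rims are paid for by the walls between them. For $\gamma>0$ set
$$
\phi(x,y)\;=\;e^{\gamma\,d(x,\Gamma)-2\gamma\,d(x,y)}\;.
$$

\begin{lemma}
\label{lem-Paths}
Given $\gamma,\alpha>0$, there is an $\epsilon>0$ with the following property. Let $b,\beta\geq 1$ and let $\ell$ be large enough, depending on $\gamma,\alpha,b,\beta$. Suppose that the blocks of an $(\ell,\alpha,b)$-sparse perforation carry weights $\tau_B\geq 0$, with $\tau_B\leq\epsilon$ for singletons and $\tau_A\leq e^{\epsilon\ell}\beta^{n(A)}$ for rims. Then
$$
\sum_{\pi}e^{-4\gamma|\pi|}\prod_{j}\tau_{B_j}\;\leq\;2\,\phi(x,y)\;,
$$
where the sum runs over all admissible paths $\pi=(B_1,\ldots,B_k)$ from $x$ to $y$.
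\end{lemma}

\noindent {\bf Proof.} Set $C_\gamma=\sum_xe^{-\gamma|x|}$ and $C_\alpha=\sum_{n\geq 1}n^{-1-\alpha}$. Choose $\epsilon$ with $2C_\gamma\epsilon\leq 1$ and $2C_\alpha\epsilon\leq\gamma$. Fix an admissible path, set $t=d(x,\Gamma)+|\pi|$, and let $N_n$ be the number of its terms which are rims of level at least $n$. By \eqref{eq-Sparse}, going from $\Gamma$ to the first of these terms, and from each to the next, costs at least $\ell n^{1+\alpha}$. Thus $N_n\,\ell n^{1+\alpha}\leq t$. The sum of the levels along the path is therefore $\sum_nN_n\leq C_\alpha t/\ell$.

A rim of level $n$ has $|A|\leq 4\ell^2b^{2n}$ sites. For large $\ell$, this gives $2C_\gamma|A|\tau_A\leq e^{2\epsilon\ell n}$ for all $n\geq 1$. Hence $\prod_j2C_\gamma|B_j|\tau_{B_j}\leq e^{\gamma t}$. Using $|\pi|\geq d(x,y)$ and $|B_0|=1$, one obtains
$$
e^{-4\gamma|\pi|}\prod_{j=1}^k\tau_{B_j}
\;\leq\;
\phi(x,y)\prod_{j=1}^k\frac{e^{-\gamma\,\dist(B_{j-1},B_j)}}{2\,C_\gamma|B_{j-1}|}\;.
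$$
Since $\sum_{B'}e^{-\gamma\,\dist(B,B')}\leq C_\gamma|B|$, the sum of the last product over $B_k,\ldots,B_1$ is at most $2^{-k}$.
\eop

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Hall plateau on perforated lattices}
\label{sec-Plateau}

In this section and the next, $I$ is a bounded open interval whose closure does not meet $\spec(H_0)$. Let us fix $s=\frac18$. By the Combes--Thomas estimate, there are $C_0,\gamma>0$ such that the resolvent of $H_0$ satisfies
\begin{equation}
\label{eq-CT}
\|\chi_YG_0(z)\chi_{Y'}\|^s\;\leq\;C_0\,e^{-4\gamma\,\dist(Y,Y')}\;,\qquad {\rm Re}\,z\in I\;,\;\;Y,Y'\subset\ZM^2\;.
\end{equation}
The Chern number of the gap is $\Ch=\sigma(\chi(H_0\leq E))$ for $E\in I$.

\begin{theorem}
\label{theo-Plateau}
Given $H_0,I,C_\varrho,\alpha,b$, there are $\ell_0,\lambda_0,c>0$ such that the following holds for every $(\ell,\alpha,b)$-sparse lattice $X$ with $\ell\geq\ell_0$ and every $\lambda$ with $e^{-c\ell}\leq\lambda\leq\lambda_0$.
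\begin{itemize}
\item[{\rm (i)}] Almost surely, for all $E\in I$ the Hall conductance of $P_E$ is defined, $P_EUP_E+\one-P_E$ is Fredholm, and
\begin{equation}
\label{eq-Plateau}
\sigma(P_E)\;=\;\Ind\big(P_EUP_E+\one-P_E\big)\;=\;\Ch\;.
\end{equation}
\item[{\rm (ii)}] Almost surely, the spectrum of $H_X$ in $I$ is pure point.
\item[{\rm (iii)}] Suppose that $\Ch\neq 0$ and that $\ZM^2\setminus X$ contains arbitrarily large squares. Then $I\subset\spec(H_X)$ almost surely. Moreover, for no $E\in I$ does a bound $\EM|P_E(x,y)|\leq Ce^{-c'|x-y|}$ with $c'>0$ hold for all $x,y\in X$.
\end{itemize}
\end{theorem}

\begin{remark}
{\rm
By Proposition~\ref{prop-Examples}, the theorem applies to all carpets $X_{m,q,a}$ with large $a$. For a given small $\lambda$, a cell size of order $\log(1/\lambda)$ suffices. The cell size is a fixed microscopic length and has no influence on the dimension. One may also regard each cell as a single site with $La^2$ orbitals. Then $H_X$ becomes a Hamiltonian of range one on $X_{m,q,1}$, where the smallest holes are single sites.
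}
\hfill $\diamond$
\end{remark}

\begin{remark}
{\rm
Item (iii) shows that the plateau on a carpet lies neither in a spectral gap nor in a regime of exponential localization in the usual uniform sense. The proof uses decay of $P_E$ only across the axes, along which the large holes keep their distance.
}
\hfill $\diamond$
\end{remark}

The proof starts by writing the holes and the disorder as a sum of perturbations supported on the blocks. For a singleton $B$, and for the rim $A$ of a hole $Q$, set
$$
W_B\;=\;\lambda V\chi_B\;,\qquad
W_A\;=\;\lambda V\chi_A-\chi_QH_0(\one-\chi_Q)-(\one-\chi_Q)H_0\chi_Q\;.
$$
Then $W_B=\chi_BW_B\chi_B$ for every block. For a set $\Ss$ of blocks, let $H_\Ss=H_0+\sum_{B\in\Ss}W_B$, with resolvent $G_\Ss$ and Fermi projection $P_\Ss=\chi(H_\Ss\leq E)$. This operator is the sum of a potential and an operator of norm at most $2\|H_0\|$, so the finitely supported vectors form a core. Consequently $\Ss_k\uparrow\Ss$ implies strong resolvent convergence.

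\vspace{.2cm}

Let $\widetilde H$ be the operator for which $\Ss$ contains all blocks. As the rims are disjoint, each bond leaving a hole is removed exactly once. Thus $\widetilde H$ is the direct sum of $H_X$ and of matrices on finite subsets of $\ZM^2\setminus X$. By the first identity in \eqref{eq-Pi}, these matrices do not contribute to the Hall conductance. The bound to be established is
\begin{equation}
\label{eq-FM}
\sup_{\eta\neq 0}\;\EM\,|G_\Ss(x,y;E+i\eta)|^s\;\leq\;2\,C_0\,\phi(x,y)\;,\qquad x,y\in\ZM^2\;.
\end{equation}

\begin{lemma}
\label{lem-Limit}
Let $\lambda\geq 0$ and fix $E$. If $\Ss$ satisfies \eqref{eq-FM}, then $p=|P_\Ss|$ satisfies \eqref{eq-MeanAxes} with constants independent of $\Ss$. If $\Ss_k\uparrow\Ss$ and all $\Ss_k$ satisfy \eqref{eq-FM}, then so does $\Ss$, and $\EM|\sigma(P_{\Ss_k})-\sigma(P_\Ss)|\to 0$.
\end{lemma}

\noindent {\bf Proof.} By Fatou's lemma and \eqref{eq-FM} with $x=y$, the energy $E$ is almost surely not an eigenvalue of $H_\Ss$. For $x\neq y$, comparison with the resolvent of the potential gives $|G_\Ss(x,y)|\leq\min\{|\eta|^{-1},2\|H_0\|\eta^{-2}\}$. The power $1-s$ of this bound is integrable in $\eta$. Hence \eqref{eq-Sign} yields $\EM|P_\Ss(x,y)|\leq C\phi(x,y)$. For $x\nsim y$, Lemma~\ref{lem-Distance} shows that $\phi(x,y)\leq e^{-\gamma d(x,y)}\leq C_N\jb{x-y}^{-N}$.

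For the second claim, \eqref{eq-FM} passes to the limit by Fatou's lemma. Then $P_{\Ss_k}\to P_\Ss$ strongly, almost surely. Each term of \eqref{eq-Series} therefore converges in mean, and the mean absolute values have a common summable majorant, see \eqref{eq-Majorant}.
\eop

\noindent {\bf Proof} of Theorem~\ref{theo-Plateau}. {\it Step 1: fractional moments.} Let $\Ss$ be finite, and let $z$ be non-real with ${\rm Re}\,z\in I$. For $B\in\Ss$ set $T_{B,\Ss}=W_B-W_BG_\Ss W_B$. The resolvent identity gives $W_BG_\Ss=T_{B,\Ss}\,G_{\Ss\setminus\{B\}}$, and so
$$
G_\Ss\;=\;G_0-\sum_{B\in\Ss}G_0\,T_{B,\Ss}\,G_{\Ss\setminus\{B\}}\;.
$$
Iteration leads to the finite sum
$$
G_\Ss\;=\;\sum_{k\geq 0}(-1)^k\sum_{B_1,\ldots,B_k\in\Ss\ {\rm distinct}}G_0\,T_{B_1,\Ss_1}G_0\cdots T_{B_k,\Ss_k}G_0\;,
\qquad \Ss_j=\Ss\setminus\{B_1,\ldots,B_{j-1}\}\;.
$$
The factor $T_{B_j,\Ss_j}$ does not depend on the potential in $B_1,\ldots,B_{j-1}$. Let $\EM_B$ denote the average over the potential in $B$ alone. It is shown in Appendix~\ref{app-Averaging} that for $\lambda\leq 1$, uniformly in $\Ss$, $z$ and the remaining variables,
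\begin{equation}
\label{eq-TBounds}
\EM_B\|T_{B,\Ss}\|^s\,\leq\,C\lambda^s\;\;\mbox{ for singletons}\;,\qquad
\EM_A\|T_{A,\Ss}\|^s\,\leq\,C\lambda^{-s}|A|^2\;\;\mbox{ for rims}\;.
\end{equation}
Let $\tau_B$ be $C_0$ times the respective right hand side. Now take the $s$-th power of the expansion, use subadditivity and \eqref{eq-CT}, and average over $B_1,B_2,\ldots$ in this order. This bounds $\EM|G_\Ss(x,y)|^s$ by $C_0$ times the sum in Lemma~\ref{lem-Paths}. That lemma applies with $\beta=b^4$, provided that $\lambda$ is small, $\lambda^{-s}\leq e^{\epsilon\ell/2}$ and $\ell$ is large. This fixes $\lambda_0,c,\ell_0$ and proves \eqref{eq-FM} for all finite $\Ss$ and all $E\in I$. By Lemma~\ref{lem-Limit}, it also holds for $\widetilde H$.

\vspace{.1cm}

{\it Step 2: a fixed energy.} Fix $E=E_0\in I$. For finite $\Ss$, the difference $H_\Ss-H_0$ has finite rank. Since $E_0\notin\spec(H_0)$, the two Fermi projections differ by a compact operator. Thus $\sigma(P_\Ss)=\Ch$ almost surely, by Proposition~\ref{prop-Index}. Lemma~\ref{lem-Limit} transfers this to $\widetilde H$, and so $\sigma(P_{E_0})=\Ch$ almost surely.

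\vspace{.1cm}

{\it Step 3: bounds uniform in the energy.} Let $G$ be the resolvent of $\widetilde H$ at $E+i\eta$. As $\eta\downarrow 0$, the measures $\frac\eta\pi\langle u|GG^*|u'\rangle\,dE$ converge weakly to the spectral measure of $\widetilde H$ for the pair $u,u'$. Let $\theta(x,y)$ be the sum of the total variations on $I$ of these spectral measures, over the orbitals $u$ at $x$ and $u'$ at $y$. Appendix~\ref{app-Averaging} proves
\begin{equation}
\label{eq-Graf}
\EM\,\eta\,|\langle u|G|u'\rangle|^2\;\leq\;C_\lambda\,\EM\,|\langle u|G|u'\rangle|^s\;.
\end{equation}
The total variation on an open set is lower semicontinuous. Together with Fatou's lemma, the Cauchy--Schwarz inequality and \eqref{eq-FM}, this gives
\begin{equation}
\label{eq-Correlator}
\EM\,\theta(x,y)\;\leq\;C\sum_{w\in\ZM^2}\big(\phi(x,w)\,\phi(y,w)\big)^{1/2}\;.
\end{equation}
Set $t=d(x,w)+d(w,y)$. As $d(y,\Gamma)\leq d(x,\Gamma)+t$, one has $\phi(x,w)\phi(y,w)\leq e^{2\gamma d(x,\Gamma)-\gamma t}$. Also $2t\geq d(x,w)+d(x,y)$, and $\sum_ye^{-\epsilon d(x,y)}<\infty$ for all $x$ and $\epsilon>0$ by Lemma~\ref{lem-Distance}. Hence $\sum_y\theta(x,y)<\infty$ for all $x$, almost surely. The RAGE theorem now implies (ii).

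For $x\nsim y$, Lemma~\ref{lem-Distance} gives the better bound $\phi(x,w)\phi(y,w)\leq e^{-\gamma t}$. By \eqref{eq-Three} and \eqref{eq-Correlator}, it follows that $\EM\,\theta(x,y)\leq C_N\jb{x-y}^{-N}$. Therefore
$$
p(x,y)\;=\;\sup_{E\in I}|P_E(x,y)|\;\leq\;|P_{E_0}(x,y)|+\theta(x,y)
$$
satisfies \eqref{eq-MeanAxes}. Almost surely, \eqref{eq-Axes} thus holds with a single constant for all $P_E$ with $E\in I$, and for their left limits $P_{E-}=\chi(H_X<E)$. Proposition~\ref{prop-Axes} applies to all of them. By dominated convergence in \eqref{eq-Series}, the function $E\mapsto\sigma(P_E)$ is right continuous with left limits $\sigma(P_{E-})$.

\vspace{.1cm}

{\it Step 4: absence of jumps.} The set of eigenvalues of $H_X$ of infinite multiplicity is countable, and it is unchanged when a single $v_u$ is varied. By spectral averaging in $v_u$, it is almost surely a null set for the spectral measure of $|u\rangle$. This holds for all $u$, so the set is almost surely empty. Then $P_E-P_{E-}$ has finite rank for every $E$, and $\sigma(P_E)=\sigma(P_{E-})$. The integer-valued function $E\mapsto\sigma(P_E)$ is hence continuous on $I$, and (i) follows from Step~2.

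\vspace{.1cm}

{\it Step 5: proof of} (iii). Suppose that the exponential bound holds at some $E\in I$. Then Section~\ref{sec-Hall} applies with the origin moved to any $w\in\ZM^2$, with constants independent of $w$. The shifted phase differs from $U$ by a compact operator, so the shifted Hall conductance is again $\Ch$. Now \eqref{eq-Majorant} gives
$$
|\Ch|\;\leq\;C\sum_{y\in X}\jb{y_1-w_1}^{-8}\jb{y_2-w_2}^{-8}\;.
$$
This tends to $0$ along the centers $w$ of large squares in $\ZM^2\setminus X$, which is a contradiction. Finally, fix a realization for which (i) holds, and suppose that some $E\in I$ is not in $\spec(H_X)$. The Combes--Thomas estimate and \eqref{eq-Sign} then give uniform exponential decay of this $P_E$, as in Lemma~\ref{lem-Limit}. The same contradiction results.
\eop

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Carpets without disorder}
\label{sec-Clean}

For $\lambda=0$, holes of the same size resonate with each other, and the average over the potential has to be replaced by the removal of a set of energies. Let us call $H_0$ homogeneous if every lattice translation, composed with multiplication by a suitable phase function, commutes with $H_0$. This covers translation invariant models in any constant magnetic field.

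\begin{theorem}
\label{theo-Clean}
Let $H_0$ be homogeneous, $\lambda=0$ and $X=X_{m,q,a}$. There are $a_0,c>0$, depending only on $H_0$, $I$ and $m$, such that for $a\geq a_0$ the conclusion \eqref{eq-Plateau} holds for all $E\in I$ outside a set of Lebesgue measure at most $e^{-ca}$. If $\Ch\neq 0$, all these energies belong to $\spec(H_X)$.
\end{theorem}

The proof uses the weak type inequality for the maximal Cauchy transform \cite[Chapters I and III]{Gar}. It states that for every finite complex measure $\mu$ on $\RM$ and every $M>0$,
\begin{equation}
\label{eq-Weak}
\Big|\Big\{E\in\RM\,:\,\sup_{\eta\neq 0}\Big|\int\frac{\mu(de)}{e-E-i\eta}\Big|>M\Big\}\Big|\;\leq\;\frac{C\,|\mu|(\RM)}{M}\;.
\end{equation}

\noindent {\bf Proof} of Theorem~\ref{theo-Clean}. Set $\ell=a/5$ and $b=5m$, and take $\epsilon$ from Lemma~\ref{lem-Paths} with $\alpha=1$. Let $H_n=H_0+\sum_{n(A)\leq n}W_A$, with resolvent $G_n$. For a rim $A$ of level $n$ define
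$$
T_A(z)\;=\;W_A-W_A(H_{n-1}+W_A-z)^{-1}W_A\;,\qquad \tau_A\;=\;C_0\,\sup_{\eta\neq 0}\|T_A(E+i\eta)\|^s\;.
$$
The magnetic translations by $am^n\ZM^2$ commute with $H_{n-1}$ and $H_n$, and they permute the $W_A$ of level $n$ transitively. Hence $\tau_A$ depends only on $n$ and $E$. For one rim of each level, apply \eqref{eq-Weak} with $M=e^{\epsilon\ell/2}2^n(L|A|)^2$ to the $(L|A|)^2$ matrix entries of $\chi_A(H_{n-1}+W_A-z)^{-1}\chi_A$. Outside a set of energies of measure at most $Ce^{-\epsilon\ell/2}$, one gets $\|T_A\|\leq Ce^{\epsilon\ell/2}2^n|A|^4$ for all $n$ and $\eta$. Fix such an $E\in I$. For large $\ell$, Lemma~\ref{lem-Paths} applies with $\beta=2b^8$ and with weight $0$ on singletons.

\vspace{.1cm}

Let $\Ss$ consist of all rims of level less than $n$ and of an arbitrary set $\Ss'$ of rims of level $n$. Let us show by induction on $n$ that for $z=E+i\eta$ and finite sets $Y,Y'$,
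\begin{equation}
\label{eq-CleanBound}
\|\chi_YG_\Ss\chi_{Y'}\|^s\;\leq\;C_0\sum_\pi e^{-4\gamma|\pi|}\prod_j\tau_{A_j}\;.
\end{equation}
Here $\pi$ runs over the admissible paths of rims of level at most $n$, with end sets $Y$ and $Y'$ in place of $\{x\}$ and $\{y\}$. The sum converges by Lemma~\ref{lem-Paths}. For $G_0$ the bound is \eqref{eq-CT}. Suppose that it holds for $G_{n-1}$, and let $\Ss'$ be finite. The multiple scattering equations \cite{Wat}, which follow from the resolvent identity, read
$$
G_\Ss=G_{n-1}-\sum_{A\in\Ss'}G_{n-1}W_AG_\Ss\;,\qquad
W_AG_\Ss=T_AG_{n-1}-\!\!\sum_{A'\in\Ss'\setminus\{A\}}\!\!T_AG_{n-1}W_{A'}G_\Ss\;.
$$
Iterating them produces the terms $\pm G_{n-1}T_{A_1}G_{n-1}\cdots T_{A_k}G_{n-1}$ with $A_j\neq A_{j+1}$. Estimating each factor $G_{n-1}$ by the induction hypothesis inserts admissible paths of lower level between the $A_j$. The resulting path is admissible, and no path arises twice. The $s$-th power of the norm of the $k$-th remainder, multiplied by $\chi_Y$ from the left, is at most $(\|H_0\|/|\eta|)^s$ times a sum as in \eqref{eq-CleanBound}, now over paths with at least $k$ terms from $Y$ to one of the finitely many rims in $\Ss'$. This is the tail of a convergent series and tends to $0$. Thus \eqref{eq-CleanBound} holds for finite $\Ss'$, and by strong resolvent convergence for all $\Ss'$.

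\vspace{.1cm}

All these $\Ss$ therefore satisfy \eqref{eq-FM}. In particular, for each $x$ the sum $\sum_y|G_n(x,y)|$ is bounded uniformly in $\eta\neq 0$. It is also periodic in $x$. By the Schur test $\|G_n(E+i\eta)\|$ is bounded, so $E\notin\spec(H_n)$ for every $n$. As in Step~2 above, adding finitely many rims of level $n$ to $H_{n-1}$ does not change the Hall conductance. By Lemma~\ref{lem-Limit}, the Fermi projections of all $H_n$, and then that of $\widetilde H$, have Hall conductance $\Ch$. Proposition~\ref{prop-Axes} gives \eqref{eq-Plateau}, and the last claim follows as in Step~5.
\eop

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Vanishing of the Hall conductance on finitely ramified lattices}
\label{sec-NoGo}

Now let $X\subset\ZM^2$ be any infinite set. No gap of $H_0$ is assumed, and $\Lambda_1,\Lambda_2$ may be the indicator functions of any two fixed subsets of $X$. For finite $Y\subset X$, let $\partial Y$ be the set of sites of $X$ within distance $r$ of both $Y$ and $X\setminus Y$.

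\begin{definition}
The lattice $X$ is finitely ramified if there are finite sets $Y_n\subset X$ such that $\chi_{Y_n}\to\one$ strongly and $\sup_n|\partial Y_n|<\infty$.
\end{definition}

Every infinite Sierpi\'nski gasket is of this type, with elementary cells of any size. Indeed, it is an increasing union of triangles, each of which meets the rest of the gasket only at its corners. The triangular lattice is identified with $\ZM^2$ by a shear.

\begin{theorem}
\label{theo-NoGo}
Let $\lambda>0$ and suppose that one of the following holds:
\begin{itemize}
\item[{\rm (i)}] $X$ is finitely ramified.
\item[{\rm (ii)}] $\PM(|v_u|>t)\geq t^{-N}$ for some $N$ and all large $t$, and
$$
\liminf_{R\to\infty}\;\frac{\log\log R}{R\,\log R}\;\#\{x\in X:|x|\leq R\}\;=\;0\;.
$$
\end{itemize}
Then almost surely, $\sigma(P_E)=0$ for Lebesgue almost every $E$ at which $\sigma(P_E)$ is defined.
\end{theorem}

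\begin{remark}
{\rm
Case (i) includes uniform disorder of arbitrarily small width. It concerns the infinite lattice and gives no bound on the generation at which the breakdown becomes visible. There is thus no conflict with the nearly quantized values found on finite gaskets in \cite{BCN,PP}.
}
\hfill $\diamond$
\end{remark}

\begin{remark}
{\rm
For Cauchy disorder, case (ii) can be combined with Theorem~\ref{theo-Plateau} and Proposition~\ref{prop-Examples}(ii). The threshold volume growth for a subset of $\ZM^2$ to carry a non-trivial Hall plateau is then $R(\log R)^{1+o(1)}$.
}
\hfill $\diamond$
\end{remark}

The proof needs three lemmas. The first is deterministic and uses the sequence algebra of the finite section method \cite{HRS}.

\begin{lemma}
\label{lem-Zero}
Let $P_k\to P$ strongly, for projections with $K(P)$ compact and $\|K(P_k)-K(P)\|\to 0$. Suppose that $\|[P_k,\chi_k]\|\to 0$ for indicator functions $\chi_k$ of finite sets with $\chi_k\to\one$ strongly. Then $\Ind\,F(P)=0$.
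\end{lemma}

\noindent {\bf Proof.} The $*$-strongly convergent sequences of operators form a $C^*$-algebra. Those converging in norm to a compact operator form a closed ideal ${\cal J}$. By Proposition~\ref{prop-Index}(i), the sequence $(F(P_k))$ is invertible modulo ${\cal J}$. It commutes with $(\chi_k)$ modulo ${\cal J}$, so $F_k=\chi_kF(P_k)\chi_k+\one-\chi_k$ is invertible modulo ${\cal J}$ as well. Each $F_k$ has index $0$, and $F_k$ converges $*$-strongly to the Fredholm operator $F=F(P)$.

Suppose that $\Ind\,F\neq 0$. Passing to adjoints if necessary, one may assume $\Ind\,F<0$. Then $F+D$ is injective for some $D$ of finite rank. If $(F_k+D)\psi_k\to 0$ for unit vectors $\psi_k$ along a subsequence, then all weak limit points of $\psi_k$ lie in the kernel of $F+D$, so $\psi_k\to 0$ weakly. Applying an inverse modulo ${\cal J}$ gives $\|\psi_k\|\to 0$, which is absurd. Hence $F_k+D$ is uniformly bounded below for large $k$. Having index $0$, these operators are invertible with uniformly bounded inverses. Then $(F+D)^*$ is bounded below and $F+D$ is invertible, contradicting $\Ind\,F<0$.
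\eop

From here on, $J$ is a fixed bounded interval of energies. The second lemma says that a high barrier on $\partial Y$ decouples the Fermi projection. Decoupling by high barriers goes back to \cite{SS}. The proof is given in Appendix~\ref{app-Vertical}.

\begin{lemma}
\label{lem-Barrier}
For every $\epsilon>0$ there is an $M_0$ with the following property. Let $H$ be the restriction of $H_0$ to $X$ plus a real potential whose modulus is at least $M_0(1+|\partial Y|)$ on all orbitals over $\partial Y$. Then $\|[\chi(H\leq E),\chi_Y]\|\leq\epsilon$ for all $E\in J$ outside a set of measure at most $\epsilon$.
\end{lemma}

Bounded disorder never produces such barriers. The third lemma allows one to build them by hand, one orbital at a time, without changing $K$ much. Let ${\bf m}$ be the product of $\PM$ and Lebesgue measure on $J$. For a non-random finitely supported real potential $h$, set $P^h=\chi(H_X+h\leq E)$ and $K^h=K(P^h)$. These are jointly measurable functions of the configuration and of $E$.

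\begin{lemma}
\label{lem-Propagation}
For all $M\geq 1$ and $\epsilon>0$ there is a $\delta=\delta(M,\epsilon)\in(0,\epsilon]$ with the following property. For every $h$, every orbital $u$ and every measurable operator-valued function $K'$ which does not depend on $v_u$ and satisfies $\|K'\|\leq 1$,
$$
{\bf m}\Big\{\|K^h-K'\|\leq\delta\;\mbox{ and }\;\min_\pm\big\|K^{h\pm M\pu}-K'\big\|>\epsilon\Big\}\;\leq\;\epsilon\;.
$$
\end{lemma}

\noindent {\bf Proof.} Apply Lemma~\ref{lem-Analytic} of Appendix~\ref{app-Vertical} to $H_X+h$, with $\epsilon/2$ in place of $\epsilon$. Note that $K(P)$ is a polynomial in $P$, $\Lambda_1$ and $\Lambda_2$. Hence, outside a set of ${\bf m}$-measure $\epsilon/2$, the function $f(t)=K^{h+t\pu}-K'$ extends analytically to the complex $2\kappa$-neighborhood of $[0,M]$ or of $[-M,0]$, with $\|f\|\leq C$. Here $\kappa$ and $C$ depend only on $M$, $\epsilon$ and $J$.

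Next fix $E$ and all variables except $w=\lambda v_u$. Let $Z\subset\RM$ be the set of $w$ with $\|K^h-K'\|\leq\delta$. Call $w\in Z$ isolated if $|Z\cap[w-\kappa,w+\kappa]|<\kappa'$. Every interval of length $\kappa$ contains a set of isolated points of measure at most $\kappa'$. So the probability that $w$ is isolated is at most $\PM(|w|>R)+C_\varrho\lambda^{-1}(2R/\kappa+1)\kappa'$ for any $R$. Choose $R$ and then $\kappa'$ such that this is at most $\epsilon/(2|J|)$.

At every remaining point with $\|K^h-K'\|\leq\delta$, one has $\|f\|\leq\delta$ on a subset of $[-\kappa,\kappa]$ of measure at least $\kappa'$. For $\delta$ small enough this forces $\|f(\pm M)\|\leq\epsilon$, with the sign for which the extension exists. Indeed, otherwise one finds, by taking matrix elements, uniformly bounded analytic functions $f_k$ with $|f_k(\pm M)|>\epsilon$ and $|f_k|\leq 1/k$ on subsets of $[-\kappa,\kappa]$ of measure at least $\kappa'$. By Montel's theorem a subsequence converges locally uniformly. Its limit vanishes on the upper limit of the corresponding subsets, which has positive measure, and hence identically. This is a contradiction.
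\eop

\noindent {\bf Proof} of Theorem~\ref{theo-NoGo}. (i) Let ${\cal E}$ be the set of configurations and energies $E\in J$ for which $K^0=K(P_E)$ is compact. Let $N$ bound the number of orbitals over the sets $\partial Y_n$, and fix $\epsilon>0$. By a barrier let us mean a potential $h$ with values $\pm M$ on the orbitals over $\partial Y_n$ and $0$ elsewhere. For each $n$ there are at most $2^N$ barriers. By Lemma~\ref{lem-Barrier}, one can choose $M$ independent of $n$ such that, outside a set of ${\bf m}$-measure $\epsilon$, all barriers satisfy $\|[P^h,\chi_{Y_n}]\|\leq\epsilon$.

Set $\delta_N=2^{-N}\epsilon$ and $\delta_{j-1}=\delta(M,\delta_j)$ for $j=N,\ldots,1$. On ${\cal E}$, the measurable function $K^0$ takes values in the unit ball of the separable space of compact operators. Hence there is a function $K'$ of $E$ and of finitely many $v_u$, with $\|K'\|\leq 1$, such that $\|K^0-K'\|\leq\delta_0$ on ${\cal E}$ outside a set of measure $\epsilon$. The sets $\partial Y_n$ eventually leave every finite set. So one can choose $n\geq 1/\epsilon$ such that $K'$ does not depend on the variables over $\partial Y_n$.

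Now apply Lemma~\ref{lem-Propagation} to the orbitals over $\partial Y_n$ one after the other. In step $j$ it is used with tolerance $\delta_j$, for each of the $2^{j-1}$ choices of the previous signs. The total measure lost is at most $\epsilon$. Altogether, at every point of ${\cal E}$ outside a set of measure $3\epsilon$, there is a barrier $h$ with
$$
\|K^h-K^0\|\;\leq\;2\epsilon\;,\qquad\|[P^h,\chi_{Y_n}]\|\;\leq\;\epsilon\;.
$$
Take $\epsilon=2^{-k}$. By the Borel--Cantelli lemma, almost every point of ${\cal E}$ has such barriers $h_k$ for all large $k$. Their supports move to infinity, so $H_X+h_k\to H_X$ in the strong resolvent sense. For almost every point $E$ is not an eigenvalue of $H_X$, and then $P^{h_k}\to P_E$ strongly. Lemma~\ref{lem-Zero} gives $\Ind\,F(P_E)=0$ almost everywhere on ${\cal E}$. As $J$ was arbitrary, Proposition~\ref{prop-Index} and Fubini's theorem conclude the proof.

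\vspace{.1cm}

(ii) Let $R$ run through integers along which the lower limit is attained. Consider the sets $Y=\{x\in X:|x|\leq j\}$, with $j\in[R/2,R-r]$ a multiple of $2r+1$. Their boundaries are disjoint, so at least $cR$ of them satisfy $|\partial Y|=o(\log R/\log\log R)$. For each of these, the event that $|\lambda v_u|\geq\log R$ on all orbitals over $\partial Y$ has probability at least $R^{-o(1)}$. The events are independent, so almost surely one of them occurs for each large $R$ in the sequence. By Lemma~\ref{lem-Barrier}, the norms $\|[P_E,\chi_Y]\|$ for these sets tend to $0$ in measure on $J$, and thus almost everywhere along a subsequence. Lemma~\ref{lem-Zero} now applies with $P_k=P_E$.
\eop

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Averages over the potential}
\label{app-Averaging}

This appendix proves \eqref{eq-TBounds} and \eqref{eq-Graf}, which are versions of estimates from \cite{AM,Gra}. Let $M$ be a matrix with definite imaginary part, let $w_j$ be independent real variables with densities bounded by $D$, and set $g=({\rm diag}(w)+M)^{-1}$. Let us first check that
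\begin{equation}
\label{eq-Apriori}
\EM\,|g_{jk}|^t\;\leq\;C_t\,D^t\;,\qquad 0<t<1\;.
\end{equation}
One has $\EM|w_j-\zeta|^{-t}\leq C_tD^t$ whenever $\zeta$ is independent of $w_j$. This settles the diagonal entries. For $g_{12}$, Schur's formula shows that the upper left $2\times 2$ block of $g$ is $({\rm diag}(w_1,w_2)+M')^{-1}$, with $M'$ independent of $w_1,w_2$. Thus $g_{12}g_{21}=g_{11}(g_{22}-(w_2+M'_{22})^{-1})$. Since $\im g$ is definite, also $|g_{12}-\overline{g_{21}}|\leq|g_{11}|+|g_{22}|$. Therefore
$$
|g_{12}|\;\leq\;|g_{11}|+|g_{22}|+|g_{12}g_{21}|^{1/2}\;\leq\;2|g_{11}|+2|g_{22}|+|w_2+M'_{22}|^{-1}\;,
$$
and \eqref{eq-Apriori} follows.

\vspace{.2cm}

For a singleton $B=\{x\}$, the resolvent identity gives $T_{B,\Ss}=\lambda\big(V(x,x)^{-1}+\lambda G_{\Ss\setminus\{B\}}(x,x)\big)^{-1}$. By \eqref{eq-Density}, the variables $1/v_u$ have densities bounded by $C_\varrho$. So \eqref{eq-Apriori} gives the first bound in \eqref{eq-TBounds}. For a rim $A$, Krein's formula reads $\chi_AG_\Ss\chi_A=(\lambda V\chi_A+M)^{-1}$, where $M$ has definite imaginary part and does not depend on the potential in $A$. Hence
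$$
\EM_A\|\chi_AG_\Ss\chi_A\|^{2s}\;\leq\;C\lambda^{-2s}|A|^2\;,\qquad \EM_A\|W_A\|^{4s}\;\leq\;C|A|\;,
$$
the latter because $4s=\frac12$ and $\EM|v_u|^{1/2}<\infty$. The second bound in \eqref{eq-TBounds} now follows from $\|T_{A,\Ss}\|\leq\|W_A\|+\|W_A\|^2\|\chi_AG_\Ss\chi_A\|$ and the Cauchy--Schwarz inequality.

\vspace{.2cm}

For \eqref{eq-Graf}, let $\eta>0$ and write $\langle u|G|u\rangle=(\lambda v_u-\zeta)^{-1}$ and $\langle u|G|u'\rangle=\beta(\lambda v_u-\zeta)^{-1}$, where $\zeta$ and $\beta$ do not depend on $v_u$. The identity $\eta\,GG^*=\im G$ gives $\eta\max\{1,|\beta|^2\}\leq\im\zeta$, and hence $\eta|\beta|^2\leq|\beta|^s\,\im\zeta$. By \eqref{eq-Density}, the average of $\im\zeta\,|\lambda v_u-\zeta|^{-2}$ over $v_u$ is at most $\pi C_\varrho|\zeta+i\lambda|^{-1}\leq C_\lambda(1+|\zeta|)^{-1}$. The average of $|\lambda v_u-\zeta|^{-s}$ is at least $c(1+|\zeta|)^{-s}$. These three bounds imply \eqref{eq-Graf}.

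%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Resolvent estimates on vertical lines}
\label{app-Vertical}

Let $H$ be selfadjoint on a separable Hilbert space, $\chi$ a projection of finite rank and $E$ not an eigenvalue of $H$. With $\Theta(E)=\sup_{\eta>0}\Tr(\chi\,\im G(E+i\eta))$, one has
\begin{equation}
\label{eq-Smooth}
\int_\RM\|\chi\,G(E+i\eta)\psi\|^2\,d\eta\;\leq\;4\pi^2\,\Theta(E)\,\|\psi\|^2\;.
\end{equation}
The argument is of the type used in \cite{Pus}. Split $\psi=\psi_++\psi_-$ according to the sign of $H-E$. By Plancherel's theorem, the left hand side equals $2\pi\sum_\pm\int_0^\infty\|\chi e^{-t|H-E|}\psi_\pm\|^2dt$. Let $\mu$ be the sum of the spectral measures of an orthonormal basis of the range of $\chi$. Then $\mu([E-\eta,E+\eta])\leq 2\eta\,\Theta(E)$, and so $\|\chi e^{-t|H-E|}\chi\|\leq 2\Theta(E)/t$. The map $\psi\mapsto(\chi e^{-t|H-E|}\psi)_{t>0}$, composed with its adjoint, thus has an integral kernel of norm at most $2\Theta(E)/(t+t')$. By Hilbert's inequality its norm is at most $2\pi\Theta(E)$, which proves \eqref{eq-Smooth}.

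\vspace{.2cm}

\noindent {\bf Proof} of Lemma~\ref{lem-Barrier}. Take $\chi=\chi_{\partial Y}$. Then $[H,\chi_Y]=\chi[H,\chi_Y]\chi$ has norm at most $\|H_0\|$, and $[G,\chi_Y]=-G[H,\chi_Y]G$. By \eqref{eq-Sign}, \eqref{eq-Smooth} and the Cauchy--Schwarz inequality, the commutator in the lemma has norm at most $2\pi\|H_0\|\,\Theta(E)$. Set $M=M_0(1+|\partial Y|)$. If $w_u$ is the potential at an orbital $u$ over $\partial Y$, then $|w_u|\geq M$ and $\|(H-w_u)|u\rangle\|\leq\|H_0\|$. Therefore $\mu([-\frac M2,\frac M2])\leq 4L|\partial Y|\,\|H_0\|^2/M^2\leq C/M_0^2$. For $|E|\leq M/4$, the remaining part of $\mu$ contributes at most $2L|\partial Y|/M\leq 2L/M_0$ to $\Theta(E)$. The claim follows for large $M_0$ by applying \eqref{eq-Weak} to the restriction of $\mu$ to $[-\frac M2,\frac M2]$.
\eop

\begin{lemma}
\label{lem-Analytic}
Given $J$, $M\geq 1$ and $\epsilon>0$, there are $\kappa,C>0$ with the following property. For every selfadjoint $H$, every unit vector $|u\rangle$ and all $E\in J$ outside a set of measure at most $\epsilon$, there is a sign such that $t\mapsto\chi(H+t\pu\leq E)$ extends from the real points of
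$$
D_\pm\;=\;\{t\in\CM\,:\,|t-t'|<2\kappa\mbox{ for some }t'\in\pm[0,M]\}
$$
to an analytic function on $D_\pm$ of norm at most $C$.
\end{lemma}

\noindent {\bf Proof.} Set $g(z)=\langle u|G(z)|u\rangle$. Discard the eigenvalues of $H$, and the energies with $\sup_\eta|g(E+i\eta)|>M'$. By \eqref{eq-Weak}, they have measure at most $\epsilon/2$ if $M'$ is large. The harmonic function $\frac1\pi\arg g$ on the upper half-plane is the Poisson integral of $\xi(E)=\limsup_k\frac1\pi\arg g(E+i/k)\in[0,1]$. For $0<\vartheta\leq\frac16$, let $\Nn$ be the set of $E\in J$ such that $\xi(E)\leq\frac12$ and $\arg g(E+i\eta)>\pi(1-\vartheta)$ for some $\eta\in(0,2M]$. For such $E$ and $\eta$, the Poisson average of $1-\xi$ is less than $\vartheta$. Hence $\{\xi\leq\frac12\}$ occupies at most the fraction $2\pi\vartheta$ of $(E-\eta,E+\eta)$. Every compact subset of $\Nn$ is covered by finitely many such intervals, no three of which have a common point. Thus $|\Nn|\leq 4\pi\vartheta(|J|+4M)$. The same bound holds for the set of $E\in J$ such that $\xi(E)>\frac12$ and $\arg g(E+i\eta)<\pi\vartheta$ for some $\eta\in(0,2M]$. Choose $\vartheta$ so small that both sets together have measure at most $\epsilon/2$, and discard them as well. All discarded sets are jointly measurable if $H$ depends measurably on a parameter.

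For a remaining $E$, choose the sign $+$ if $\xi(E)\leq\frac12$ and $-$ otherwise. For $t\in\pm[0,M]$ and $0<|\eta|\leq 2M$, the number $t\,g(E+i\eta)$ vanishes or makes an angle of at least $\pi\vartheta$ with the negative real axis. For $|\eta|>2M$ its modulus is at most $\frac12$. In both cases $|1+tg|\geq\sin(\pi\vartheta)$. With $\kappa=\sin(\pi\vartheta)/(4M')$, it follows that $|1+tg|\geq\frac12\sin(\pi\vartheta)$ for all $t\in D_\pm$ and $\eta\neq 0$.

Let $t\in D_\pm$ be real. The diagonal resolvent entry $g/(1+tg)$ of $H+t\pu$ stays bounded as $\eta\to 0$. An eigenvector for the eigenvalue $E$ would thus be orthogonal to $|u\rangle$, and so be an eigenvector of $H$, which was excluded. Hence \eqref{eq-Sign} and the resolvent identity give
$$
\chi(H+t\pu\leq E)\;=\;\chi(H\leq E)+\frac1{2\pi}\int_\RM\frac{t}{1+t\,g(E+i\eta)}\;G(E+i\eta)\pu G(E+i\eta)\,d\eta\;.
$$
By \eqref{eq-Smooth} with $\Theta(E)\leq M'$, the integral converges weakly for all $t\in D_\pm$, and it is analytic and uniformly bounded there.
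\eop

\begin{thebibliography}{99}

\bibitem{APS} A.~Agarwala, S.~Pai, V.~B.~Shenoy, {\sl Fractalized metals}, arXiv:1803.01404.

\bibitem{Aiz} M.~Aizenman, {\sl Localization at weak disorder: some elementary bounds}, Rev. Math. Phys. {\bf 6}, 1163--1182 (1994).

\bibitem{AG} M.~Aizenman, G.~M.~Graf, {\sl Localization bounds for an electron gas}, J. Phys. A {\bf 31}, 6783--6806 (1998).

\bibitem{AM} M.~Aizenman, S.~Molchanov, {\sl Localization at large disorder and at extreme energies: an elementary derivation}, Commun. Math. Phys. {\bf 157}, 245--278 (1993).

\bibitem{AW} M.~Aizenman, S.~Warzel, {\sl Random Operators}, (AMS, Providence, 2015).

\bibitem{ASS} J.~E.~Avron, R.~Seiler, B.~Simon, {\sl Charge deficiency, charge transport and comparison of dimensions}, Commun. Math. Phys. {\bf 159}, 399--422 (1994).

\bibitem{BES} J.~Bellissard, A.~van Elst, H.~Schulz-Baldes, {\sl The noncommutative geometry of the quantum Hall effect}, J. Math. Phys. {\bf 35}, 5373--5451 (1994).

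\bibitem{BCN} M.~Brzezi\'nska, A.~M.~Cook, T.~Neupert, {\sl Topology in the Sierpi\'nski-Hofstadter problem}, Phys. Rev. B {\bf 98}, 205116 (2018).

\bibitem{CP} R.~W.~Carey, J.~D.~Pincus, {\sl Mosaics, principal functions, and mean motion in von Neumann algebras}, Acta Math. {\bf 138}, 153--218 (1977).

\bibitem{EGS} A.~Elgart, G.~M.~Graf, J.~H.~Schenker, {\sl Equality of the bulk and edge Hall conductances in a mobility gap}, Commun. Math. Phys. {\bf 259}, 185--221 (2005).

\bibitem{Fis} S.~Fischer {\it et al.}, {\sl Robustness of chiral edge modes in fractal-like lattices below two dimensions: a case study}, arXiv:2104.11533.

\bibitem{FHMF} M.~Fremling, M.~van Hooft, C.~Morais Smith, L.~Fritz, {\sl Existence of robust edge currents in Sierpi\'nski fractals}, Phys. Rev. Research {\bf 2}, 013044 (2020).

\bibitem{Gar} J.~B.~Garnett, {\sl Bounded Analytic Functions}, (Springer, New York, 2007).

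\bibitem{Gra} G.~M.~Graf, {\sl Anderson localization and the space-time characteristic of continuum states}, J. Stat. Phys. {\bf 75}, 337--346 (1994).

\bibitem{HRS} R.~Hagen, S.~Roch, B.~Silbermann, {\sl $C^*$-Algebras and Numerical Analysis}, (Marcel Dekker, New York, 2001).

\bibitem{HH} J.~W.~Helton, R.~E.~Howe, {\sl Integral operators: commutators, traces, index and homology}, Lecture Notes in Math. {\bf 345}, 141--209 (Springer, Berlin, 1973).

\bibitem{Hun} D.~Hundertmark, {\sl A short introduction to Anderson localization}, in: Analysis and Stochastics of Growth Processes and Interface Models, (Oxford University Press, 2008).

\bibitem{IKY} A.~A.~Iliasov, M.~I.~Katsnelson, S.~Yuan, {\sl Hall conductivity of a Sierpi\'nski carpet}, Phys. Rev. B {\bf 101}, 045413 (2020).

\bibitem{LT} M.~Ludewig, G.~C.~Thiang, {\sl Quantization of conductance and the coarse cohomology of partitions}, arXiv:2308.02819.

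\bibitem{MSLR} A.~Mains, D.~Salib, C.~Leong, B.~Roy, {\sl Topological insulators on site-eliminated, projected, and patterned fractal lattices}, arXiv:2611.33155.

\bibitem{OML} Z.~F.~Osseweijer, J.~Malag, J.~L.~Lado, T.~V.~C.~Ant\~ao, A.~Moustaj, {\sl Topological states in fractals through a self-similar tensor network encoding}, arXiv:2611.12546.

\bibitem{PP} S.~Pai, A.~Prem, {\sl Topological states on fractal lattices}, Phys. Rev. B {\bf 100}, 155135 (2019).

\bibitem{Pus} A.~Pushnitski, {\sl The scattering matrix and the differences of spectral projections}, Bull. London Math. Soc. {\bf 40}, 227--238 (2008).

\bibitem{SS} B.~Simon, T.~Spencer, {\sl Trace class perturbations and the absence of absolutely continuous spectra}, Commun. Math. Phys. {\bf 125}, 113--125 (1989).

\bibitem{Tau} M.~Tautenhahn, {\sl Localization criteria for Anderson models on locally finite graphs}, arXiv:1008.4503.

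\bibitem{TX} G.~C.~Thiang, J.~Xia, {\sl Fock space: a bridge between Fredholm index and the quantum Hall effect}, arXiv:2401.07449.

\bibitem{Wat} K.~M.~Watson, {\sl Multiple scattering and the many-body problem}, Phys. Rev. {\bf 89}, 575--587 (1953).

\end{thebibliography}

\end{document}
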